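\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathbf{G}_2}
\newcommand{\bq}{/\!\!/}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{The diffeomorphism types of rationally 4-periodic biquotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We finish the classification of compact simply connected biquotients with $4$-periodic rational cohomology, up to diffeomorphism, homeomorphism and homotopy equivalence. Two cases were open. In each dimension $8k-2\geq 14$, DeVito found a family of bundles over $S^2$ containing an undetermined finite number of diffeomorphism types. We show that the number is always six. In dimension $11$, Kapovitch and Ziller left open whether $\G\bq SU(2)$ is diffeomorphic to the unit tangent bundle $T^1S^6$. We show that it is not: it is the connected sum of $T^1S^6$ with $56$ copies of the Milnor sphere.
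\end{abstract}

\section{Introduction}

A biquotient $G\bq H$ is the orbit space of an effectively free action of a compact Lie group $H$ on a compact Lie group $G$ by left and right translations. Every biquotient has a metric of non-negative sectional curvature. The first exotic sphere known to have such a metric, the Gromoll--Meyer sphere $Sp(2)\bq Sp(1)$ \cite{GM}, is an example.

A closed $n$-manifold $M$ is \emph{rationally $4$-periodic} if multiplication by some class in $H^4(M;\Q)$ maps $H^j(M;\Q)$ to $H^{j+4}(M;\Q)$ injectively for $0<j\leq n-4$ and surjectively for $0\leq j<n-4$. This condition arises for positively curved manifolds with symmetry, through work of Wilking \cite{Wi} and Kennard \cite{Ken}.

The compact simply connected biquotients with this property have been listed. Kapovitch and Ziller \cite{KZ} found those with singly generated rational cohomology, and Totaro \cite{To} independently found the rational spheres. DeVito \cite{DeV} found the rest. Two questions remained about which entries are diffeomorphic.

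The first concerns the biquotients
$$N^m=\Delta SU(2)\backslash SO(4k+1)/SO(4k-1),\qquad m=2k-1\geq 3,$$
which have the rational type of $\HH P^m$. The list in \cite{DeV} contains an infinite family of $N^m$-bundles over $S^2$. They share their cohomology ring and Pontrjagin classes, and \cite[Theorem 1.3]{DeV} deduces only that finitely many diffeomorphism types occur for each $m$. The second concerns Eschenburg's biquotient $\G\bq SU(2)$. It is homeomorphic to $T^1S^6$, but whether the two are diffeomorphic was left open in \cite{KZ}; see also \cite{Zi}.

We answer both questions, and obtain the following classification.

\begin{theorem}\label{main}
Two compact simply connected rationally $4$-periodic biquotients which are homotopy equivalent are diffeomorphic, with exactly two exceptions:
$$\{S^7,\ Sp(2)\bq Sp(1)\}\qquad\text{and}\qquad\{T^1S^6,\ \G\bq SU(2)\}.$$
In each exceptional pair, the manifolds are homeomorphic but not diffeomorphic. The number of diffeomorphism types in dimension $n\geq 6$ is given by Table \ref{count}.
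\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|c|cccccc|}
\hline
$n$ & 6&7&8&9&10&11\\ \hline
Number & 7&7&4&1&8&11\\ \hline
\end{tabular}

\medskip

\begin{tabular}{|c|cccccccc|}
\hline
$n \bmod 8$, for $n\geq 12$ & 0&1&2&3&4&5&6&7\\ \hline
Number & 3&1&6&4&4&1&12&6\\ \hline
\end{tabular}
\caption{Simply connected rationally $4$-periodic biquotients}\label{count}
\end{table}

To state the answer to the first question, note that the centralizers of $\Delta SU(2)$ and $SO(4k-1)$ give an action of
$$K=(Sp(k)/\{\pm I\})\times SO(2)$$
on $N^m$. For $(\epsilon,\ell)\in\pi_1(K)=\Z/2\oplus\Z$, let $M_{\epsilon,\ell}$ be the $N^m$-bundle over $S^2$ with this clutching class. The bundles in DeVito's family are exactly the $M_{\epsilon,\ell}$ (Proposition \ref{actions}).

\begin{theorem}\label{six}
Let $m\geq 3$ be odd. The following are equivalent.

(1) $M_{\epsilon,\ell}$ and $M_{\epsilon',\ell'}$ are diffeomorphic.

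(2) $M_{\epsilon,\ell}$ and $M_{\epsilon',\ell'}$ are homotopy equivalent.

(3) $\epsilon=\epsilon'$ and $\ell\equiv\pm\ell'\pmod 4$.

\noindent In particular, there are exactly six diffeomorphism types for each $m$.
\end{theorem}

For the second question, let $\Sigma$ be the Milnor sphere, which bounds the $E_8$ plumbing and generates the group $\Theta_{11}\cong\Z/992$. Orient $T^1S^6$ as the boundary of the disc bundle with signature $+1$.

\begin{theorem}\label{exotic}
For one of its orientations, $\G\bq SU(2)$ has Eells--Kuiper invariant $-449/7936$ and is oriented diffeomorphic to $T^1S^6\,\#\,56\,\Sigma$. It is not diffeomorphic to $T^1S^6$.
\end{theorem}

To prove Theorem \ref{six}, we write $M_{\epsilon,\ell}$ as a branched double cover of an $\HH P^m$-bundle over $S^2$, and deform the branch locus into a union of fibers. This reduces the bordism class of $M_{\epsilon,\ell}$ to that of a hyperelliptic curve, which is determined by an Arf invariant. The passage from bordism to diffeomorphism is Kreck's modified surgery, used as for complete intersections in \cite{Kr}. Shen and Su \cite{SS} recently applied modified surgery to a different family of biquotients. To prove Theorem \ref{exotic}, we view $\G\bq SU(2)$ as an $S^3$-bundle over an orbifold. The idea of computing Eells--Kuiper invariants from such fibrations comes from Goette \cite{Go} and Goette, Kerin and Shankar \cite{GKS}, who use adiabatic limits of $\eta$-invariants in dimension $7$. We instead fill in the fibers and apply Kawasaki's index theorem.

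Section \ref{back} states the results we quote. Theorems \ref{six}, \ref{exotic} and \ref{main} are proved in Sections \ref{S2}, \ref{S11} and \ref{all}, respectively.

\section{Background}\label{back}

Cohomology has integer coefficients unless others are shown, and $\simeq_\Q$ denotes rational homotopy equivalence.

\subsection{Biquotients and their classification}

In the next theorem, a subscript gives the Dynkin index of the simple part of a subgroup. It is also the order of $\pi_3$ of the quotient.

\begin{theorem}[{\cite[Theorem A and Section 3]{KZ}}]\label{kz}
A compact simply connected biquotient with singly generated rational cohomology is diffeomorphic to a compact rank one symmetric space or to one of the following.

(1) The rational spheres $T^1S^{2n}$ ($n\geq 2$), $SU(3)/SO(3)$, $Sp(2)/Sp(1)_{10}$, $\G/SU(2)_3$, $\G/SO(3)_4$, $\G/SO(3)_{28}$, $Sp(2)\bq Sp(1)$ and $\G\bq SU(2)$.

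(2) The rational complex projective spaces $T^1S^{2n}/SO(2)$ (the complex quadric) and $\Delta SO(2)\backslash T^1S^{2n}$, for $n\geq 2$, and $\G/U(2)_3$.

(3) The rational quaternionic projective spaces $\G/SO(4)$ and $N^m$.

\noindent Moreover, $\G\bq SU(2)$ is diffeomorphic to the connected sum of $T^1S^6$ with some homotopy sphere.
\end{theorem}

All of these are rationally $4$-periodic except the Cayley plane.

\begin{theorem}[{\cite[Theorems 1.1--1.3 and Section 3.1]{DeV}, \cite{DeV2}}]\label{dev}
A compact simply connected rationally $4$-periodic biquotient of dimension at least $6$, whose rational cohomology is not singly generated, is diffeomorphic to one of the following.

(1) $S^3\times S^3$, or one of three $S^3$-bundles over $S^4$.

(2) $B\times S^3$ or the sphere bundle $S(\ad\oplus\R)$ over $B$. Here $\ad$ is the adjoint bundle of one of the principal bundles
$$S^{4m+3}\to\HH P^m\ (m\geq 2),\quad T^1S^{2m+2}\to N^m,\quad \G/SU(2)_j\to \G/SO(4)\ (j=1,3),$$
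and $B$ is its base.

(3) One of the two linear $\HH P^m$-bundles over $S^2$ ($m\geq 1$), or $(\G/SO(4))\times S^2$.

(4) A bundle $N^m\times_{S^1}S^3$ over $S^2$.

\noindent Each manifold in (1), (2) and (3) is such a biquotient.
\end{theorem}

\subsection{Bordism and surgery}\label{bord}

For a stable oriented vector bundle $\xi$ over a space $Y$, let $\Omega_n(Y;\xi)$ be the bordism group of closed $n$-manifolds $X$ with a map $f:X\to Y$ and a stable isomorphism $TX\cong f^*\xi$. It is the $n$th homotopy group of the Thom spectrum of $-\xi$, normalized to have rank zero.

\begin{theorem}[{Kreck \cite[Theorem D]{Kr}}]\label{kreck}
Let $q\geq 3$ be odd. Suppose closed simply connected $2q$-manifolds $M_0$ and $M_1$ have equal Euler characteristics and represent the same element of $\Omega_{2q}(Y;\xi)$, by maps $M_j\to Y$ which are $q$-connected. Then $M_0$ and $M_1$ are diffeomorphic.
\end{theorem}

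Kreck states this for bordant normal $(q-1)$-smoothings in the normal $(q-1)$-type. To obtain the form above, take the Moore--Postnikov factorization $Y\to\mathcal{B}\to BO$ of the map classifying $-\xi$, with $Y\to\mathcal B$ a $q$-connected map. Then $\mathcal B$ is the normal $(q-1)$-type of both manifolds, and the compositions $M_j\to\mathcal B$ are bordant normal $(q-1)$-smoothings.

Now let $Y$ be simply connected, with an oriented vector bundle $\zeta$. We write $\Omega_n^{\Spin}(Y;\zeta)$ for the bordism group of closed oriented $n$-manifolds $X$ with a map $f:X\to Y$ and a spin structure on $TX\oplus f^*\zeta$. Spin structures on bundles over $Y$ are unique when they exist. So this group depends only on $w_2(\zeta)$, up to canonical isomorphism, and we omit $\zeta$ if $w_2(\zeta)=0$. The Atiyah--Hirzebruch spectral sequence gives
\begin{equation}\label{omega2}
\Omega_2^{\Spin}(Y)\cong H_2(Y)\oplus\Z/2,
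\end{equation}
where the coordinates are the fundamental class and the Arf invariant.

If $\kappa$ is a complex vector bundle of rank $2$ over $Y$, taking the zero set of a generic section of $f^*\kappa$ defines a homomorphism
$$e_\kappa:\Omega_n^{\Spin}(Y;\zeta)\to\Omega_{n-4}^{\Spin}(Y;\zeta\oplus\kappa).$$
These homomorphisms are natural in $Y$ and commute with one another. On fundamental classes, $e_\kappa$ is cap product with $c_2(\kappa)$.

\subsection{The Eells--Kuiper invariant and orbifolds}

The degree $12$ terms of the $\hat A$- and $L$-classes satisfy
\begin{equation}\label{R}
R:=3968\,\hat A_3+L_3=\tfrac1{24}\left(4p_1p_2-3p_1^3\right).
\end{equation}
A simply connected spin rational homology $11$-sphere $E$ bounds a compact spin manifold $W'$. Its Eells--Kuiper invariant \cite{EK} is
$$\mu(E)=\frac{R[W']-\sigma(W')}{7936}\in\Q/\Z,$$
where $\sigma$ is the signature and the Pontrjagin classes are lifted to $H^*(W',E;\Q)$. It is an oriented diffeomorphism invariant, is additive under connected sum, and changes sign with the orientation. The $E_8$ plumbing and the tangent disc bundle of $S^6$ are stably parallelizable, so
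\begin{equation}\label{muvalues}
\mu(\Sigma)=-\tfrac{8}{7936},\qquad \mu(T^1S^6)=-\tfrac1{7936}.
\end{equation}

Let $Z$ be a closed oriented effective orbifold of dimension divisible by $4$. The pairs consisting of a point and a non-trivial conjugacy class $(\gamma)$ of its local group form a disjoint union of connected orbifolds $Z_r$, the \emph{twisted sectors}. Each $Z_r$ has a multiplicity $m_r$, the order of its generic isotropy group. Split its normal bundle formally into oriented planes with Euler classes $y_j$, on which $\gamma$ rotates by angles $\theta_j$.

\begin{theorem}[Kawasaki \cite{Ka1,Ka2}]\label{kaw}
The signature of the underlying space of $Z$ is
$$\sigma(Z)=L(Z)[Z]+\sum_r\frac1{m_r}\Big(L(Z_r)\prod_j\coth\big(y_j+\tfrac{i\theta_j}2\big)\Big)[Z_r].$$
If $Z$ is spin, its Dirac operator $D$ has index
$$\ind D=\hat A(Z)[Z]+\sum_r\pm\frac1{m_r}\Big(\hat A(Z_r)\prod_j\frac1{2\sinh\frac{y_j+i\theta_j}2}\Big)[Z_r],$$
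with one sign for each sector, determined by the spin structure.
\end{theorem}

Here $[Z_r]$ is the fundamental class of the underlying space, with the orientation compatible with those of $Z$ and of the normal planes (twisted coefficients are used if it is not orientable). Since $\coth(y+\frac{i\pi}2)=\tanh y$, the signature integrand is divisible by the Euler class of the $(-1)$-eigenbundle of $\gamma$. Hence
\begin{equation}\label{vanish}
\text{$Z_r$ contributes $0$ to $\sigma(Z)$ if that eigenbundle has rank greater than $\dim Z_r$.}
\end{equation}

\section{\texorpdfstring{Classification when $M\simeq_\Q \HH P^m\times S^2$}{Classification when M is rationally HPm x S2}}\label{S2}

Throughout this section $m=2k-1$ with $k\geq 2$. We first describe the manifolds in Theorem \ref{dev}(4). We then construct the diffeomorphisms of Theorem \ref{six}, and finally show that there are no further homotopy equivalences.

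\subsection{Classification of actions}

View $SO(4k+1)/SO(4k-1)=T^1S^{4k}$ as the space of pairs $(t_1,w_1),(t_2,w_2)$ of non-zero orthogonal vectors of equal length in $\R\oplus\HH^k$, modulo positive scalars. The group $\Delta SU(2)=Sp(1)$ acts on $\HH^k$ by right multiplication. Put
$$z=t_1+it_2,\qquad w=(w_1,w_2)\in\HH^{m+1},\qquad Q(w)=|w_1|^2-|w_2|^2+2i\langle w_1,w_2\rangle,$$
where $\langle\,,\rangle$ is the real inner product. The condition on the pair is $z^2+Q(w)=0$. It forces $w\neq0$, so we may normalize $|w|=1$. Thus
\begin{equation}\label{Nm}
N^m=\{([w],z)\in\HH P^m\times\C : z^2+Q(w)=0\}.
\end{equation}
This equation is transverse to zero. Indeed, $z^2+Q$ is a non-degenerate complex quadratic form on $\C^{4k+1}$, so it is a submersion away from the origin, and its zero set is a cone transverse to $\{|w|=1\}$.

An element $(A,\tau)\in K$ applies $A$ to $w_1$ and $w_2$, rotates the pair $(w_1,w_2)$ by $\tau$, and multiplies $z$ by $\tau$. It therefore multiplies $Q$ by $\tau^2$. The action is effective: an element acting trivially has $\tau=1$, as one sees from $z$, and then $A$ acts trivially on $\HH P^m$.

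Let $S^1$ act on $S^3$ by the Hopf action. For $\epsilon\in\{0,1\}$ and $\ell\in\Z$, we have $M_{\epsilon,\ell}=N^m\times_{S^1}S^3$, where $S^1$ acts on $N^m$ through
$$e^{i\theta}\mapsto(\pm e^{i\epsilon\theta/2}I,\ e^{i\ell\theta})\in K.$$

\begin{proposition}\label{actions}
Up to diffeomorphism, the biquotients in Theorem \ref{dev}(4) are exactly the manifolds $M_{\epsilon,\ell}$. Moreover, $M_{\epsilon,-\ell}$ is diffeomorphic to $M_{\epsilon,\ell}$.
\end{proposition}

\begin{proof}
By \cite[Theorem 4.1]{DeV} and the paragraph following it, such a biquotient is $(G_1\times SU(2))\bq(H'\times S^1)$, with $G_1$ simple and $G_1\bq H'\cong N^m$. The group $H'$ acts trivially on the second factor. The circle acts there by the Hopf action, up to a finite kernel which also acts trivially on $G_1\bq H'$.

By \cite[Section 2]{KZ}, the only way to write $N^m$ as $G_1\bq H'$ is the defining one, up to coverings and equivalence of actions. The circle commutes with $H'$, and the centralizers of $\Delta SU(2)$ and $SO(4k-1)$ in $SO(4k+1)$ have identity components $Sp(k)$ and $SO(2)$. So, after dividing by the kernel, the circle acts on $N^m$ through a homomorphism $S^1\to K$. The associated bundle over $S^2$ depends only on the class of this homomorphism in $\pi_1(K)$.

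Conversely, let $t\in S^1$ act on $SO(4k+1)$ by $(t^\epsilon I,t^{2\ell})\in Sp(k)\times SO(2)$, and on $SU(2)$ by translation by $t^2$. This exhibits $M_{\epsilon,\ell}$ as a biquotient. Finally, the involution $(w_1,w_2,z)\mapsto(w_1,-w_2,\bar z)$ of $N^m$ commutes with $Sp(k)$ and inverts the action of $SO(2)$.
\end{proof}

From now on we assume $\ell\geq0$. Let $\OO(j)$ be the line bundle of degree $j$ over $S^2=\C P^1$, and set $u=c_1(\OO(1))$. We often omit pullbacks from the notation.

Let $\pi:P_\epsilon\to S^2$ be the bundle $\HH P^m\times_{S^1}S^3$, where $e^{i\theta}$ acts on $\HH P^m$ by left multiplication by $e^{i\epsilon\theta/2}$. Let $\lambda$ be the vector bundle over $P_\epsilon$ obtained from $\HH\times S^{4m+3}\times S^3$ by dividing by the action
$$(t,q)\cdot(v,w,y)=(t^\epsilon v\bar q,\ t^\epsilon w\bar q,\ t^2y)$$
of $S^1\times Sp(1)$. Left multiplication by $i$ makes $\lambda$ a complex bundle of rank $2$. It has $c_1(\lambda)=\epsilon u$, and $x:=c_2(\lambda)$ restricts to a generator of $H^4(\HH P^m)$.

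Each of the $m+1$ homogeneous coordinates is a section of $\lambda$. The last $m$ of them vanish transversally along the section $S_0=\{[1:0:\dots:0]\}$ of $\pi$. So $S_0$ has normal bundle $m\lambda$. As $m$ is odd and $H^2(P_\epsilon)\cong H^2(S_0)$, we get $w_2(P_\epsilon)=\epsilon u$.

The rotations of $(w_1,w_2)$ form a loop in the simply connected group $Sp(m+1)$. Hence the $\HH P^m$-bundle associated with the loop $(\epsilon,\ell)$ is isomorphic to $P_\epsilon$ for every $\ell$. Under such an isomorphism, $Q$ becomes a section $Q_\ell$ of $\pi^*\OO(2\ell)$, and \eqref{Nm} gives
\begin{equation}\label{branched}
M_{\epsilon,\ell}=\{z\in\pi^*\OO(\ell): z^2+Q_\ell=0\}.
\end{equation}
Let $\phi:M_{\epsilon,\ell}\to P_\epsilon$ be the projection. Transversality gives
\begin{equation}\label{tangent}
TM_{\epsilon,\ell}\oplus\OO(2\ell)\cong\phi^*TP_\epsilon\oplus\OO(\ell).
\end{equation}

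\begin{proposition}\label{coh}
Let $M=M_{\epsilon,\ell}$.

(1) $H^*(M)$ is $\Z$ in each even degree up to $4m+2$ and zero otherwise. The classes $x^j$ and $ux^j$ are generators for $j<k$, and twice generators for $k\leq j\leq m$.

(2) The map $\phi$ is $(2m+1)$-connected.

(3) Modulo $2$, we have $Sq^2x=\epsilon ux$ and $w_2(M)=(\epsilon+\ell)u$.
\end{proposition}

\begin{proof}
On $N^m$, the class $x$ restricts to the Euler class of $T^1S^{4k}\to N^m$, up to sign. The only cohomology of $T^1S^{4k}$ in intermediate degrees is $H^{4k}=\Z/2$. By the Gysin sequence, $H^{4j}(N^m)=\Z$ for $0\leq j\leq m$ and the other groups vanish; also $x^j$ is a generator for $j<k$ and twice a generator for $k\leq j\leq m$ (compare \cite[Section 3]{KZ}). The Serre spectral sequence of $M\to S^2$ collapses, which gives (1).

It follows that $\phi$ is a homology isomorphism in degrees at most $4k-1=2m+1$. Both spaces are simply connected, so (2) holds. Part (3) follows from Wu's formula $Sq^2c_2(\lambda)=c_1(\lambda)c_2(\lambda)$ and from \eqref{tangent}.
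\end{proof}

\subsection{Diffeomorphism classification}

Choose a holomorphic section $\psi$ of $\OO(2\ell)$ with only simple zeros, and let
$$C_\ell=\{z\in\OO(\ell): z^2+\psi=0\}.$$
This is a hyperelliptic curve (two spheres if $\ell=0$), with a projection $f:C_\ell\to S^2$ of degree $2$. Put
$$\zeta_\ell=TS^2+\OO(\ell)-\OO(2\ell),\qquad \xi_\ell=T^v+\pi^*\zeta_\ell,$$
where $T^v$ is the vertical tangent bundle of $P_\epsilon$. By \eqref{tangent} and its analogue for $C_\ell$, we have classes
$$[C_\ell]\in\Omega_2(S^2;\zeta_\ell),\qquad [M_{\epsilon,\ell}]\in\Omega_{4m+2}(P_\epsilon;\xi_\ell).$$
Taking the fiber product with $P_\epsilon$ defines a homomorphism $\pi^!$ from the first group to the second.

\begin{proposition}\label{deform}
We have $[M_{\epsilon,\ell}]=\pi^![C_\ell]$.
\end{proposition}

\begin{proof}
The sections $Q_\ell$ and $\pi^*\psi$ of $\pi^*\OO(2\ell)$ are both transverse to zero. Join them by a homotopy $Q_t$ which is constant near its ends and transverse to zero over $P_\epsilon\times[0,1]$. On $\pi^*\OO(\ell)\times[0,1]$, the section $z^2+Q_t$ is then transverse to zero. Where $z\neq0$ one sees this by differentiating in $z$, and where $z=0$ it is the assumption on $Q_t$.

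The zero set is a compact manifold over which the stable isomorphism \eqref{tangent} extends. Its boundary consists of $M_{\epsilon,\ell}$ and $C_\ell\times_{S^2}P_\epsilon$.
\end{proof}

Oriented stable bundles over $S^2$ are classified by $w_2$, and $w_2(\zeta_\ell)=\ell u$. When $\ell\equiv\ell'\pmod 2$, we fix an orientation preserving isomorphism $\zeta_\ell\cong\zeta_{\ell'}$. When $\ell$ is even, the unique spin structure on $\zeta_\ell$ induces one on $C_\ell$.

\begin{proposition}\label{curves}
If $\ell$ is even, the Arf invariant of $C_\ell$ is $\ell/2 \bmod 2$. If $\ell\equiv\pm\ell'\pmod4$, then $[C_\ell]=[C_{\ell'}]$.
\end{proposition}

\begin{proof}
Suppose $\ell$ is even. Adjunction identifies the canonical bundle of $C_\ell$ with $f^*\OO(\ell-2)$, and our spin structure is the square root $f^*\OO(\ell/2-1)$. By \cite{At}, its Arf invariant is the parity of the dimension of its space of holomorphic sections. Since $f_*\OO_{C_\ell}=\OO\oplus\OO(-\ell)$, this dimension is
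$$h^0(\OO(\ell/2-1))+h^0(\OO(-\ell/2-1))=\ell/2.$$
As $\zeta_\ell$ is stably trivial, $\Omega_2(S^2;\zeta_\ell)=\pi_2^s(S^2_+)=\Z\oplus\Z/2$, with coordinates the degree and the Arf invariant. This proves the proposition for even $\ell$.

If $\ell$ is odd, the Thom spectrum of $-\zeta_\ell$ is $S^0\cup_\eta e^2$. Multiplication by $\eta$ maps $\pi_1^s$ onto $\pi_2^s$, so $\pi_2^s(S^0\cup_\eta e^2)$ injects into $\pi_2^s(S^2)=\Z$. Thus an element of $\Omega_2(S^2;\zeta_\ell)$ is determined by its degree, which is $2$ for every $C_\ell$.
\end{proof}

\begin{proposition}\label{diffeo}
If $\ell\equiv\pm\ell'\pmod4$, then $M_{\epsilon,\ell}$ and $M_{\epsilon,\ell'}$ are diffeomorphic.
\end{proposition}

\begin{proof}
By Propositions \ref{deform} and \ref{curves}, the two manifolds represent the same element of $\Omega_{4m+2}(P_\epsilon;\xi_\ell)$. By Proposition \ref{coh}, their Euler characteristics agree and their maps to $P_\epsilon$ are $(2m+1)$-connected. Apply Theorem \ref{kreck} with $q=2m+1$.
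\end{proof}

\subsection{Homotopy classification}

By Proposition \ref{coh}, the homotopy type of $M_{\epsilon,\ell}$ determines $\epsilon$, through the action of $Sq^2$ on $H^4$. It then determines $\ell\bmod 2$, through $w_2$. It remains to separate $M_{\epsilon,0}$ from $M_{\epsilon,2}$.

Let $M=M_{\epsilon,\ell}$ with $\ell$ even. Then $w_2(M)=w_2(m\lambda)$, so the identity map of $M$ defines a class $[M]\in\Omega^{\Spin}_{4m+2}(M;m\lambda)$. We set
$$\alpha(M)=e_\lambda^m[M]\in\Omega_2^{\Spin}(M)\cong\Z\oplus\Z/2.$$

\begin{proposition}\label{value}
We have $\alpha(M_{\epsilon,\ell})=(2,\ \ell/2\bmod 2)$. Hence $\alpha(M_{\epsilon,\ell})$ is divisible by $2$ if and only if $4$ divides $\ell$.
\end{proposition}

\begin{proof}
By \eqref{omega2}, $\phi$ induces an isomorphism on $\Omega_2^{\Spin}$, so we may compute in $P_\epsilon$. The bundle $\xi_\ell+m\lambda$ is spin. Hence the bordism in Proposition \ref{deform} shows that $M$ and $C_\ell\times_{S^2}P_\epsilon$ agree in $\Omega^{\Spin}_{4m+2}(P_\epsilon;m\lambda)$.

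On $C_\ell\times_{S^2}P_\epsilon$, the last $m$ coordinates vanish transversally along $C_\ell\times_{S^2}S_0=C_\ell$. The identification of the normal bundle with $m\lambda$ is pulled back from the sphere $S_0$. So the resulting spin structure on $C_\ell$ is the one induced from $\zeta_\ell$, and Proposition \ref{curves} applies.
\end{proof}

A homotopy equivalence need not preserve $\lambda$. The next proposition shows that this does not matter. It uses the assumption $k\geq2$.

\begin{proposition}\label{indep}
If $\kappa$ is a complex bundle of rank $2$ over $M$ with the same Chern classes as $\lambda$, then $e_\kappa^m[M]=\alpha(M)$.
\end{proposition}

\begin{proof}
We replace the factors one at a time. It is enough to prove $e_\lambda\beta=e_\kappa\beta$ for
$$\beta=e_\lambda^je_\kappa^{m-1-j}[M]\in\Omega_6^{\Spin}(M;\lambda),\qquad 0\leq j\leq m-1.$$
After taking connected sums, represent $\beta$ by $g:X\to M$ with $X$ connected. By Proposition \ref{coh}(1), the class $ux$ generates $H^6(M)$, and
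$$\langle g^*(ux),[X]\rangle=\langle ux^m,[M]\rangle=\pm2.$$
Therefore $g^*:H^6(M;\Z/2)\to H^6(X;\Z/2)$ is zero.

Replace $M$ by a homotopy equivalent CW complex with one cell in each even dimension up to $4m+2$, and make $g$ cellular. Over a complex of dimension $4$, complex bundles of rank $2$ are classified by their Chern classes. So there is an isomorphism $\lambda\cong\kappa$ over the skeleton $M^{(4)}=M^{(5)}$. The obstruction to extending it over $M^{(6)}$ lies in $H^6(M;\pi_5U(2))$, and $\pi_5U(2)=\Z/2$. This obstruction pulls back to zero on $X$. Hence there is an isomorphism $g^*\lambda\cong g^*\kappa$ over all of $X$ whose restriction to $X^{(4)}$ is pulled back from $M^{(4)}$.

Since $M^{(4)}$ is simply connected, the spin structure which this isomorphism defines on $g^*(\lambda\oplus\kappa)$ agrees over $X^{(4)}$, and hence over $X$, with the one pulled back from $M$. Corresponding sections of $g^*\lambda$ and $g^*\kappa$ thus have the same zero set, with the same spin structure.
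\end{proof}

\begin{proposition}\label{nothe}
The manifolds $M=M_{\epsilon,0}$ and $M'=M_{\epsilon,2}$ are not homotopy equivalent.
\end{proposition}

\begin{proof}
Suppose $h:M'\to M$ is a homotopy equivalence, which we may take to be smooth. Primes denote objects on $M'$. We have $h^*u=\pm u'$ and $h^*x=\pm x'$. Modulo $3$,
$$\mathcal P^1x=c_1(\lambda)^2x-2x^2=x^2\neq0,$$
and likewise for $x'$. Hence $h^*x=x'$. So $h^*\lambda$ or its conjugate has the Chern classes of $\lambda'$. Conjugation does not change the underlying oriented real bundle in rank $2$, and Proposition \ref{indep} gives
$$e^m_{h^*\lambda}[M']=\alpha(M').$$

The bundle $TM'\oplus h^*TM$ has a unique spin structure. If a spin surface $X\to M$ is transverse to $h$, the fiber product $X'=X\times_MM'$ satisfies $TX'\oplus TM\cong TX\oplus TM'$, so it inherits a spin structure. This defines a homomorphism
$$h^!:\Omega_2^{\Spin}(M)\to\Omega_2^{\Spin}(M').$$
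The preimage of the zero set of a section of $m\lambda$ is the zero set of the pulled back section. The two spin structures on it agree, because both are induced from spin structures on bundles over the simply connected space $M'$. Thus
$$h^!\alpha(M)=e^m_{h^*\lambda}[M']=\alpha(M').$$
By Proposition \ref{value}, $\alpha(M)$ is divisible by $2$ and $\alpha(M')$ is not. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{six}]
Propositions \ref{actions} and \ref{diffeo} show that (3) implies (1), and (1) implies (2). They also show that every $M_{\epsilon,\ell}$ is diffeomorphic to one with $\ell\in\{0,1,2\}$. Propositions \ref{coh}(3) and \ref{nothe} distinguish these six manifolds up to homotopy, so (2) implies (3).
\end{proof}

\section{\texorpdfstring{Classification when $M\simeq_\Q S^{11}$}{Classification when M is rationally S11}}\label{S11}

In this section we prove Theorem \ref{exotic}. We construct a spin orbifold bounded by $E=\G\bq SU(2)$, find its characteristic classes, and then compute $\mu(E)$.

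\subsection{An orbifold coboundary}

The subgroup $SO(4)=(Sp(1)\times Sp(1))/\{\pm(1,1)\}$ of $\G$ acts on $\R^7=\operatorname{Im}\HH\oplus\HH$ by
$$[p,r]\cdot(v,w)=(pv\bar p,\ rw\bar p).$$
The homomorphisms $Sp(1)\to\G$ of Dynkin index $1$, $3$ and $4$ are
$$\iota_1(r)=[1,r],\qquad\iota_3(p)=[p,1],\qquad\iota_4(q)=[q,q].$$
By definition, $E$ is the quotient of $\G$ by the free action $q\ast g=\iota_3(q)\,g\,\iota_4(q)^{-1}$. We use the standard facts that all involutions in $\G$ are conjugate, and that the centralizer of $\iota_3(-1)$ is $SO(4)$.

Let $H=Sp(1)\times Sp(1)$ act on $D^4\times\G$, where $D^4\subset\HH$, by
$$(p,q)\ast(v,g)=(pv\bar q,\ \iota_3(p)\,g\,\iota_4(q)^{-1}).$$
Set
$$W=(D^4\times\G)/H,\qquad B=(\{0\}\times\G)/H.$$
The group $H$ is transitive on $S^3$, and the stabilizer of $1$ is the diagonal. So $H$ acts freely where $v\neq0$, and $\partial W=E$.

\begin{proposition}\label{sectors}
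The space $W$ is a spin orbifold. It is the disc bundle of an orbifold vector bundle $\nu$ of rank $4$ over the $8$-dimensional orbifold $B$, and it has two twisted sectors.

(1) The first is $B$, with multiplicity $2$ and group element acting on $\nu$ by $-1$.

(2) The second is a $2$-sphere $S$, with multiplicity $4$. Its group element acts by $-1$ on the rank $6$ normal bundle of $S$ in $B$. It acts on $\nu$ as a complex structure, for which $c_1(\nu)[S]=\pm1$.
\end{proposition}

\begin{proof}
Suppose $(p,q)$ fixes a point of $\G$. Then $\iota_3(p)$ and $\iota_4(q)$ are conjugate. The fixed space of $\iota_4(q)$ in $\R^7$ has dimension at least $3$, while that of $\iota_3(p)$ has dimension $1$ unless $p=\pm1$. So either $p=1$ and $q=\pm1$, or $p=-1$ and $q^2=-1$. Every isotropy group is therefore $\{(1,\pm1)\}$ or a conjugate of the cyclic group of order $4$ generated by $\gamma=(-1,i)$. Thus $W$ is an orbifold. It is spin because $H$ and $\G$ are $2$-connected, so that $H^2_H(D^4\times\G;\Z/2)=0$.

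The twisted sectors are the components of the fixed sets of $(1,-1)$ and $\gamma$, divided by the centralizers of these elements. The element $(1,-1)$ gives (1).

Choose $g_0$ with $g_0\iota_4(i)g_0^{-1}=\iota_3(-1)$. The fixed set of $\gamma$ is $SO(4)g_0$, and its centralizer is $Sp(1)\times U(1)$. The circle $\iota_4(t)$, $t\in U(1)$, fixes the $(+1)$-eigenspace of $\iota_4(i)$ and rotates two planes by $t^2$. So the circle $g_0\iota_4(t)g_0^{-1}$ fixes $\operatorname{Im}\HH$ pointwise. It therefore lies in the image of $\iota_1$, and after adjusting $g_0$ it equals $\iota_1(t^2)$.

Dividing $SO(4)g_0$ by $Sp(1)$ gives $SO(3)$, on which $t$ acts by translation by the rotation $t^4$. Hence the sector is $S=SO(3)/SO(2)=S^2$, with multiplicity $4$. The line bundle over $S$ associated with the character $t^4$ is that of $SO(3)\to S^2$, so it has degree $\pm2$.

Since $\gamma^2=(1,-1)$ acts trivially on $\G$, the element $\gamma$ acts by $-1$ on the normal bundle of $S$ in $B$. On $\HH$ it acts by $v\mapsto vi$. For this complex structure, $(p,t)$ acts with determinant $t^{-2}$, so $c_1(\nu)[S]=\pm1$.
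\end{proof}

From now on, $[B]$ is the fundamental class of the underlying space of $B$.

\begin{proposition}\label{classes}
We have $H^*(B;\Q)=\Q[s]/(s^3)$ with $s$ of degree $4$. For suitable orientations,
$$p(B)=1+68s+1072s^2,\qquad p(\nu)=1+14s+s^2,\qquad e(\nu)=s,\qquad s^2[B]=\tfrac1{64}.$$
\end{proposition}

\begin{proof}
We follow the usual method for biquotients \cite{Es,Si}. It applies rationally to almost free actions, since $H^*(B;\Q)=H^*_H(\G;\Q)$.

Write $H^*(BH;\Q)=\Q[a^2,b^2]$, where $a$ and $b$ are the standard weights of the two factors. Let $\pm x_1,\pm x_2,\pm x_3$, with $x_1+x_2+x_3=0$, be the non-zero weights of $\G$ on $\R^7$. Then $H^*(B\G;\Q)$ is the polynomial ring on $\sum x_j^2$ and $(x_1x_2x_3)^2$. Up to the Weyl group, $(x_1,x_2,x_3)$ pulls back to $(a,a,-2a)$ under $\iota_3$ and to $(2b,-2b,0)$ under $\iota_4$. The differences of the pullbacks of the generators are $6a^2-8b^2$ and $4a^6$. They form a regular sequence, so
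$$H^*(B;\Q)=\Q[a^2,b^2]/(6a^2-8b^2,\ a^6).$$
Define $s$ by $a^2=4s$ and $b^2=3s$.

The sum of $TB$ and the bundle associated with the Lie algebra of $H$ is the bundle associated with $\mathfrak g_2$ through $\iota_4$. Up to sign, the roots of $\G$ are the $x_j$ and the $x_j-x_l$. Under $\iota_4$ they restrict to $4b,2b,2b,2b,2b,0$. Hence
$$p(B)=\frac{(1+16b^2)(1+4b^2)^4}{(1+4a^2)(1+4b^2)}=\frac{(1+48s)(1+12s)^3}{1+16s}=1+68s+1072s^2.$$
The weights of $\nu$ are $a\pm b$. This gives $p(\nu)$, and we orient $\nu$ so that $e(\nu)=a^2-b^2=s$.

Orient $B$ so that $s^2[B]>0$; then $\sigma(B)=1$. Regard $B$ as an effective orbifold. Its singular set has dimension $2$, and the local groups there have order $2$ and act by $-1$ in six normal directions. By Theorem \ref{kaw} and \eqref{vanish},
$$1=L_2(B)[B]=\frac{7\cdot1072-68^2}{45}\,s^2[B]=64\,s^2[B].\qedhere$$
\end{proof}

\subsection{Diffeomorphism classification}

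\begin{proof}[Proof of Theorem \ref{exotic}]
Orient $W$ by the orientations of $B$ and $\nu$. Choose a spin manifold $W'$ bounded by $E$, and form the closed spin orbifold $Z=W\cup_E(-W')$. Let $c_\sigma$ and $c_D$ be the sums over twisted sectors in the two formulas of Theorem \ref{kaw}. By \eqref{R},
$$3968\ind D+\sigma(Z)=R[Z]+c_\sigma+3968\,c_D.$$
The spinor bundles are quaternionic in dimension $12$, so $\ind D$ is even. Since $E$ is a rational homology sphere, $R[Z]=R[W]-R[W']$ and $\sigma(Z)=\sigma(W)-\sigma(W')$. Also $\sigma(W)=0$, because $H^6(W;\Q)=0$. Therefore
\begin{equation}\label{master}
7936\,\mu(E)\equiv R[W]+c_\sigma+3968\,c_D\pmod{7936}.
\end{equation}
We compute the three terms in turn.

\medskip

\emph{The term $R[W]$.} By Proposition \ref{classes},
$$p(W)=p(B)p(\nu)=1+82s+2025s^2.$$
The class $s$ lifts to the Thom class $U$ of $\nu$. The generic fiber of $W\to B$ is $D^4/\{\pm1\}$, so $(Us^2)[W]=\frac12s^2[B]=\frac1{128}$. Thus
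$$R[W]=\frac{82\,(4\cdot2025-3\cdot82^2)}{24\cdot128}=-\frac{20623}{64}.$$

\emph{The term $c_\sigma$.} The sector $S$ contributes nothing, by \eqref{vanish}. On the sector $B$, put $y_1=a+b$ and $y_2=a-b$. Then
$$\tanh y_1\tanh y_2=e(\nu)\big(1-\tfrac13p_1(\nu)\big)=s-\tfrac{14}3s^2,\qquad L(B)=1+\tfrac{68}3s+\cdots.$$
Hence
$$c_\sigma=\tfrac12\cdot18\,s^2[B]=\frac9{64}.$$

\emph{The term $c_D$.} On the sector $B$, we have
$$\hat A(B)=1-\tfrac{17}6s+\tfrac{39}8s^2$$
and
$$\frac1{4\cosh\frac{y_1}2\cosh\frac{y_2}2}=\frac1{2\cosh a+2\cosh b}=\frac1{4+7s+\frac{25}{12}s^2}=\tfrac14\big(1-\tfrac74s+\tfrac{61}{24}s^2\big).$$
The coefficient of $s^2$ in the product of these two series is $\frac{99}{32}$. So this sector contributes $\pm\frac12\cdot\frac{99}{32}\cdot\frac1{64}=\pm\frac{99}{4096}$.

On the sector $S$, we need only terms of degree at most $2$. Each of the three planes with $\theta=\pi$ gives a factor $\frac1{2i}$. Each of the two planes of $\nu$ has $\theta=\frac\pi2$ and gives a factor $\frac1{i\sqrt2}(1+\frac{iy_j}2)$. The degree $2$ part of the product is $\frac1{32}c_1(\nu)$. By Proposition \ref{sectors}, this sector contributes $\pm\frac14\cdot\frac1{32}=\pm\frac1{128}$.

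\medskip

Substituting in \eqref{master} gives
$$7936\,\mu(E)\equiv-\frac{10307}{32}\pm\frac{3069}{32}\pm31\pmod{7936},$$
where the two signs are still to be found. By Theorem \ref{kz} and \eqref{muvalues}, the left side is an integer congruent to $\pm1$ modulo $8$. Integrality forces the first sign to be negative, which leaves $-418\pm31$, that is, $-387$ or $-449$. Since $-387\equiv5\pmod8$, we conclude that
$$\mu(E)=-\frac{449}{7936}.$$
This differs from $\pm\mu(T^1S^6)$, so $E$ is not diffeomorphic to $T^1S^6$.

Finally, Theorem \ref{kz} gives an oriented diffeomorphism $E\cong(\pm T^1S^6)\,\#\,j\Sigma$ for some $j\in\Z/992$. By \eqref{muvalues}, $-449\equiv\mp1-8j\pmod{7936}$. So the upper sign holds and $j=56$.
\end{proof}

\begin{remark}
The method can be tested on $T^1S^6=\G/SU(2)_1$, which bounds an orbifold disc bundle over $\G/SO(4)$. There the three terms in \eqref{master} are $\frac{45}{16}$, $\frac1{16}$ and $\pm\frac{31}8$. The only integer total is $-1$, in agreement with \eqref{muvalues}.
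\end{remark}

\section{Classification in all dimensions}\label{all}

We now prove Theorem \ref{main}. It remains to compare the homotopy types in Theorems \ref{kz} and \ref{dev}.

\begin{proposition}\label{singly}
Among the manifolds of dimension at least $6$ in Theorem \ref{kz}, the only homotopy equivalent pairs are the two in Theorem \ref{main}.
\end{proposition}

\begin{proof}
We need only compare manifolds of the same rational type. Apart from the two pairs, the rational spheres are distinguished by the order of $\pi_3$ and by the group $H^{2n}(T^1S^{2n})=\Z/2$.

Among the rational $\C P^{2n-1}$s, only $\G/U(2)_3$ has $\pi_3=\Z/3$. The two circle quotients of $T^1S^{2n}$ differ from $\C P^{2n-1}$ in their cohomology rings \cite[Section 3]{KZ}. The quadric has first Chern class $2n-1$ times a generator, so it is not spin. The stable tangent bundle of $\Delta SO(2)\backslash T^1S^{2n}$ is the sum of $2n$ copies of one oriented plane bundle \cite[Section 3]{KZ}, so this manifold is spin.

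The rational quaternionic projective spaces are distinguished by their cohomology rings.
\end{proof}

\begin{proposition}\label{s3}
The manifolds in Theorem \ref{dev}(2) are pairwise homotopy inequivalent.
\end{proposition}

\begin{proof}
Different bases $B$ give different homotopy types, by \cite[Proposition 3.6]{DeV}. So fix $B$, and use coefficients in $\Z/3$. We have $H^3(B;\Z/3)=0$, and $\mathcal P^1$ vanishes on $H^3(B\times S^3;\Z/3)$.

The group $H^3(S(\ad\oplus\R);\Z/3)$ is spanned by the Thom class $U$ of $\ad$, and $\mathcal P^1U=p_1(\ad)U$. The fiber of the principal bundle is a mod $3$ cohomology sphere, whose generator transgresses to a unit multiple of $p_1(\ad)$. So $\mathcal P^1U\neq0$ exactly when the total space of the principal bundle has $H^3(\,\cdot\,;\Z/3)=0$. This holds for $S^{4m+3}$, $T^1S^{2m+2}$ and $\G/SU(2)_1$, and fails for $\G/SU(2)_3$.

It remains to compare $(\G/SO(4))\times S^3$ with the sphere bundle coming from $\G/SU(2)_3$. The latter space is simply connected, so the principal $SO(3)$-bundle does not lift to $Sp(1)$, and $w_2(\ad)\neq0$. Both $11$-manifolds have $H^2(\,\cdot\,;\Z/2)\cong H^2(\G/SO(4);\Z/2)=\Z/2$. Hence exactly one of them is spin.
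\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In dimensions $2$ to $5$, the compact simply connected biquotients are the spheres, $\C P^2$, $S^2\times S^2$, $\C P^2\#\pm\C P^2$, the two linear $S^3$-bundles over $S^2$, and $SU(3)/SO(3)$; see \cite{DeV1}. They are distinguished by their cohomology rings and $w_2$.

In dimension at least $6$, Proposition \ref{singly} handles singly generated cohomology. In Theorem \ref{dev}, the manifolds in (1) are homotopy inequivalent by \cite{DeV2}, and those in (2) by Proposition \ref{s3}. Among the bundles over $S^2$ in (3) and (4), different fibers give different homotopy types \cite[Proposition 4.2]{DeV}. The two $\HH P^m$-bundles are distinguished by \cite[Proposition 4.4]{DeV}, and the $N^m$-bundles are classified by Theorem \ref{six}. Any other two entries have different rational cohomology rings.

The manifolds in the first exceptional pair are homeomorphic but not diffeomorphic by \cite{GM}. For the second pair this is Theorem \ref{exotic}. Table \ref{count} is obtained by counting the entries of Theorems \ref{kz} and \ref{dev}, omitting the Cayley plane and taking six entries in Theorem \ref{dev}(4) for each odd $m\geq3$.
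\end{proof}

\begin{thebibliography}{99}

\bibitem{At} M.~F.~Atiyah, \emph{Riemann surfaces and spin structures}, Ann. Sci. \'Ecole Norm. Sup. (4) 4 (1971), 47--62.

\bibitem{DeV1} J.~DeVito, \emph{The classification of compact simply connected biquotients in dimension 4 and 5}, arXiv:1304.1770.

\bibitem{DeV2} J.~DeVito, \emph{The classification of compact simply connected biquotients in dimension 6 and 7}, arXiv:1403.6087.

\bibitem{DeV} J.~DeVito, \emph{Rationally $4$-periodic biquotients}, arXiv:1605.07694. We use the numbering of the arXiv version.

\bibitem{EK} J.~Eells and N.~H.~Kuiper, \emph{An invariant for certain smooth manifolds}, Ann. Mat. Pura Appl. (4) 60 (1962), 93--110.

\bibitem{Es} J.-H.~Eschenburg, \emph{Cohomology of biquotients}, Manuscripta Math. 75 (1992), 151--166.

\bibitem{Go} S.~Goette, \emph{Adiabatic limits of Seifert fibrations, Dedekind sums, and the diffeomorphism type of certain 7-manifolds}, arXiv:1108.5614.

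\bibitem{GKS} S.~Goette, M.~Kerin and K.~Shankar, \emph{Highly connected 7-manifolds and non-negative sectional curvature}, Ann. of Math. (2) 191 (2020), 829--892.

\bibitem{GM} D.~Gromoll and W.~Meyer, \emph{An exotic sphere with nonnegative sectional curvature}, Ann. of Math. (2) 100 (1974), 401--406.

\bibitem{KZ} V.~Kapovitch and W.~Ziller, \emph{Biquotients with singly generated rational cohomology}, Geom. Dedicata 104 (2004), 149--160. We use the corrected version arXiv:math/0210231, which adds $\G/U(2)_3$ to the list.

\bibitem{Ka1} T.~Kawasaki, \emph{The signature theorem for $V$-manifolds}, Topology 17 (1978), 75--83.

\bibitem{Ka2} T.~Kawasaki, \emph{The index of elliptic operators over $V$-manifolds}, Nagoya Math. J. 84 (1981), 135--157.

\bibitem{Ken} L.~Kennard, \emph{On the Hopf conjecture with symmetry}, Geom. Topol. 17 (2013), 563--593.

\bibitem{Kr} M.~Kreck, \emph{Surgery and duality}, Ann. of Math. (2) 149 (1999), 707--754.

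\bibitem{SS} W.~Shen and Y.~Su, \emph{Linear circle quotients of products of odd-dimensional spheres: classification and geometric applications}, arXiv:2611.14144.

\bibitem{Si} W.~Singhof, \emph{On the topology of double coset manifolds}, Math. Ann. 297 (1993), 133--146.

\bibitem{To} B.~Totaro, \emph{Cheeger manifolds and the classification of biquotients}, J. Differential Geom. 61 (2002), 397--451.

\bibitem{Wi} B.~Wilking, \emph{Torus actions on manifolds of positive sectional curvature}, Acta Math. 191 (2003), 259--297.

\bibitem{Zi} W.~Ziller, \emph{On Eschenburg's Habilitation on biquotients}, arXiv:0909.0167.

\end{thebibliography}

\end{document}
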